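\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\supp}{supp}

\title{Convergence to equilibrium in the long-range exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Spitzer's long-range exclusion process on $\Z^d$ remembers nothing about an ergodic initial state except its density. Started from any ergodic law of density $\rho$, it converges to the Bernoulli product measure of density $\rho$. This holds in every dimension and for every jump law whose support generates the lattice, with no assumption of symmetry, finite range or finite moments. The same proof works on any countably infinite group. Earlier results identify the translation-invariant equilibria of the process, but not their domains of attraction. We also show that time averages of local observables converge almost surely.
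\end{abstract}

\maketitle

\section{Introduction}

The long-range exclusion process is a system of particles on a countable set, at most one per site, that move along the paths of a Markov chain. Each particle waits for an exponential time of mean one. It then vacates its site, runs the chain instantaneously until it finds an empty site, and settles there. Spitzer \cite{Spitzer} introduced this model alongside the ordinary exclusion process, in which a particle gives up after one blocked step. Since a single move can cross an arbitrarily large occupied region, the rates are unbounded and nonlocal, and the process need not be Feller. Liggett \cite{Liggett80} constructed it for arbitrary initial configurations as a monotone limit of finite systems.

When the chain is a random walk on $\Z^d$, the translation-invariant equilibria are understood. The Bernoulli product measures $\nu_\rho$, $0\le\rho\le1$, are invariant \cite{Liggett80}. By work of Guiol \cite{Guiol} and of Andjel and Guiol \cite{AG}, every translation-invariant equilibrium for an irreducible walk is a mixture of them. Andjel and Guiol also found all invariant measures on $\Z$ when the walk has mean zero or nearest-neighbor steps.

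It is natural to expect that an ergodic initial state of density $\rho$ is attracted to $\nu_\rho$, but this does not follow from the classification. Ergodicity can be lost in a weak limit. A priori, the system might separate into ever larger regions of different densities and approach a nontrivial mixture. The same obstacle arises for ordinary exclusion. There it is overcome by duality for symmetric walks \cite[Chapter~VIII]{Liggett85}, and it was overcome for walks with drift on $\Z$ by Mountford \cite{Mountford} and by Bahadoran and Mountford \cite{BM}. For the long-range process we know of no result that treats general jump laws, even in dimension one.

We settle the question in all dimensions. The main point is that the long-run number of steps taken from a site depends on the initial state only through its density. To prove this we adapt the embedding argument with which Rolla, Sidoravicius and Zindy \cite{RSZ} showed that the critical density of activated random walk is universal. Strict convexity of the equilibrium rate of steps then rules out any separation of densities.

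To state the results, let $\Gamma$ be a countably infinite group with identity $o$; the main example is $\Z^d$. Let $p$ be a probability measure whose support generates $\Gamma$ as a group. The underlying walk steps from $x$ to $xz$ with probability $p(z)$. We identify a configuration with its set of occupied sites. Invariance and ergodicity of a random set refer to left translations, and the \emph{density} of an invariant random set $\eta$ is $\Prob(o\in\eta)$. We write $\eta_t$ for the process started from $\eta$. Processes with different initial states are driven by the same clocks and walks, as described in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:main}
Let $\eta$ be an ergodic random subset of $\Gamma$ with density $\rho$, and let $\xi\sim\nu_\rho$ be independent of $\eta$. Then $\xi_t\sim\nu_\rho$ for all $t$, and
\[
\lim_{t\to\infty}\Prob\bigl(o\in\eta_t\mathbin{\triangle}\xi_t\bigr)=0.
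\]
\end{theorem}

In particular, the law of $\eta_t$ converges to $\nu_\rho$. So does its conditional law given $\eta$, in probability. By ergodic decomposition, the process started from any translation-invariant law converges to the mixture of Bernoulli measures determined by the densities of the ergodic components. This recovers the classification of translation-invariant equilibria and extends it to all groups.

Our second result concerns a single trajectory. Let $N^\eta_t(x)$ be the number of steps taken from $x$ by time $t$, including the steps of particles that are only passing through. We call $N^\eta_t$ the \emph{odometer}, and we set
\[
\Lambda(\rho)=\frac{\rho}{1-\rho}.
\]

\begin{theorem}\label{thm:as}
Let $\eta$ be ergodic with density $\rho<1$. For every $x\in\Gamma$ and every function $f$ that depends on finitely many sites, almost surely
\[
\lim_{t\to\infty}\frac{N_t^\eta(x)}{t}=\Lambda(\rho)
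\qquad\text{and}\qquad
\lim_{T\to\infty}\frac1T\int_0^T f(\eta_t)\,dt=\int f\,d\nu_\rho .
\]
\end{theorem}

\begin{remark}
No integrability condition is imposed on the initial rates. For example, take $\Gamma=\Z$ and $p(1)=1$. The rate of steps from the origin is then the length of the run of occupied sites ending there, which can have infinite mean under an ergodic law of density less than one.

The proof never averages over boxes, so it applies equally to nonamenable groups. It gives no rate of convergence. It also leaves open whether the conditional law of $\eta_t$ given $\eta$ converges almost surely, rather than in probability.
\end{remark}

\section{Proofs}\label{sec:proofs}

Write $p(x,y)=p(x^{-1}y)$, which is a doubly stochastic kernel. Let $P_x$ and $E_x$ refer to a random walk $X=(X_n)_{n\ge0}$ started at $x$. Let $\Sigma$ be the monoid generated by $\supp p$. A finite submonoid of a group is a subgroup, so $\Sigma$ is infinite. Hence the walk almost surely leaves every finite set, and so does the walk with the reversed kernel.

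We use a pathwise form of Liggett's construction. Given $A\subseteq\Gamma$ and a path $X$, put $\tau(A,X)=0$ and $T_XA=A$ if $X_0\notin A$. Otherwise put
\[
\tau(A,X)=\inf\{n\ge1: X_n\notin A\setminus\{X_0\}\},\qquad
T_XA=(A\setminus\{X_0\})\cup\{X_{\tau(A,X)}\}.
\]
We only apply $T_X$ when $\tau=\tau(A,X)$ is finite. The move takes one step from each of $X_0,\dots,X_{\tau-1}$. If $A\subseteq B$, then
\begin{equation}\label{eq:mono}
\tau(A,X)\le\tau(B,X)\qquad\text{and}\qquad T_XA\subseteq T_XB.
\end{equation}
Indeed, the site at which the particle of $A$ settles either lies in $B\setminus\{X_0\}$ or is also the site at which the particle of $B$ settles.

Each site carries a rate-one Poisson process of \emph{rings}, and each ring at $x$ carries an independent walk $X$ started at $x$. For finite $A$, applying $T_X$ at each ring defines $A_t$ and the odometer $N_t^A$. For general $\eta$, let $\eta_t$ be the union of the sets $A_t$, and $N^\eta_t$ the supremum of the functions $N^A_t$, over finite $A\subseteq\eta$. Random initial states are always independent of the rings.

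By \eqref{eq:mono}, both $\eta_t$ and $N_t^\eta$ are increasing in $\eta$, and by construction they are continuous along increasing sequences of initial states. Approximating $\eta$ by finite sets shows that the process can be restarted: running it from $\eta_s$ with the rings after time $s$ produces $\eta_{s+t}$, with odometer increment from time $s$ to time $s+t$ equal to the odometer of the restarted process.

We will use two standard facts. First, an ergodic random field remains ergodic when independent i.i.d.\ site labels are adjoined to it, because Bernoulli shifts of an infinite group are mixing. Second, we have the \emph{mass-transport principle}
\[
\sum_y\E F(o,y)=\sum_y\E F(y,o),
\]
valid for any nonnegative or absolutely summable random function $F$ whose law is invariant under simultaneous translation of its arguments. We write $\preceq$ for stochastic domination.

Here is the plan. A coupling argument shows that at large times the system looks locally like $\nu_R$, where $R$ is a random density with mean $\rho$. We must show that $R$ is constant. In equilibrium at density $a$, steps are taken from each site at rate $\Lambda(a)$. Since $\Lambda$ is strictly convex, any fluctuation of $R$ would push the average rate above $\Lambda(\rho)$. On the other hand, we can move the particles of $\eta$ ahead of their clocks until they all lie in a Bernoulli set of density slightly above $\rho$. This uses finitely many steps at each site and can only increase the odometer. So the long-run rate is at most $\Lambda(\rho)$, and $R$ cannot fluctuate.

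We begin with two consequences of invariance.

\begin{lemma}\label{lem:closed}
\textup{(a)} Let $U$ be an invariant random subset of $\Gamma$ such that almost surely $Uz\subseteq U$ for all $z\in\supp p$. Then almost surely $U=\emptyset$ or $U=\Gamma$.

\textup{(b)} If $\eta$ is ergodic with positive density, then an independent walk from any site almost surely visits infinitely many sites of $\eta$.
\end{lemma}

\begin{proof}
For $z\in\supp p$, the event $\{x\in U\}$ implies $\{xz\in U\}$ and has the same probability. The two events therefore agree almost surely. Since $\supp p$ generates $\Gamma$, this proves (a).

For (b), let $h(x)=P_x(X_n\notin\eta\text{ for all }n\ge0)$. We have $h(x)\le\sum_yp(x,y)h(y)$, and the two sides have the same mean, so they are almost surely equal. Thus (a) applies to the set $\{h=0\}$. This set contains $\eta$, which is almost surely nonempty, and so $h\equiv0$. The same conclusion holds for the set obtained by keeping each site of $\eta$ independently with probability $1/2$. But if the walk visited only finitely many sites of $\eta$ with positive probability, it would miss this thinned set with positive probability.
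\end{proof}

The next lemma says that giving a particle a head start increases the odometer, provided that the steps of the head start are counted. Write $\bN^A=(N^A_n(o))_{n\ge1}$, viewed as an element of the compact ordered space $[0,\infty]^{\mathbb N}$. Adding a number to this sequence means adding it to every coordinate.

\begin{lemma}\label{lem:headstart}
Let $A$ be finite, let $x\in A$, and let $Y$ be a walk from $x$ that is independent of the rings. Let $w$ be the number of steps taken from $o$ in the move from $A$ to $T_YA$. Then $\bN^A\preceq w+\bN^{T_YA}$.
\end{lemma}

\begin{proof}
Run the process from $B=A\setminus\{x\}$ using the rings. We add a particle that travels along $Y$, and we denote its position by $Y_{n_t}$, where $Y_{n_0}\notin B$. The index changes at time $t$ only if the site $Y_{n_{t-}}$ rings or a particle of the $B$-process settles on that site. It then jumps to
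\[
n_t=\min\{m>n_{t-}:Y_m\notin B_t\}.
\]

Take $n_0$ to be $0$ or $\tau(A,Y)$, and condition on $Y_0,\dots,Y_{n_0}$. We claim that $B_t\cup\{Y_{n_t}\}$ is a long-range exclusion process whose odometer at $o$ is
\[
N^B_t(o)+\#\{n_0\le m<n_t:Y_m=o\}.
\]
At all times, the part of $Y$ after index $n_t$ is a fresh walk. A ring at the added particle therefore moves it by the correct rule. If a particle of the $B$-process settles on the added particle, then in the larger system the moving particle should continue from there as a fresh walk until it leaves $B_t$. The added particle performs exactly this continuation. All other moves are the same in the two systems, which proves the claim.

Let $n_t$ and $n'_t$ be the indices started from $0$ and $\tau(A,Y)$, respectively. Then $n_t\le n'_t$ for all $t$. To see this, suppose that $n_{t-}\le n'_{t-}$ and that the first index jumps at time $t$. If the two added particles share a site, both indices jump by the same rule, which preserves their order. Otherwise $Y_{n'_{t-}}$ is still outside $B_t$, and the first index cannot pass $n'_{t-}$. Consequently
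\[
\#\{m<n_t:Y_m=o\}\le w+\#\{\tau(A,Y)\le m<n'_t:Y_m=o\}
\]
for all $t$. Adding $N^B_t(o)$ to both sides proves the lemma.
\end{proof}

We can now compare the odometers of two ergodic states. The embedding in the following proof is the one from \cite{RSZ}, and it relies on the abelian property of instruction stacks due to Diaconis and Fulton \cite{DF}.

\begin{proposition}\label{prop:compare}
Let $(\eta,\eta')$ be jointly ergodic, with densities $\rho<\rho'$. On an extension of the probability space there is an almost surely finite random variable $W$ such that
\[
\bN^\eta\preceq W+\bN^{\eta'}.
\]
\end{proposition}

\begin{proof}
Give each site $y$ a stack of i.i.d.\ instructions with law $p(y,\cdot)$, independent of everything else. For the moment we allow several particles per site. Call $y$ \emph{unstable} if it holds more than $\one_{\eta'}(y)$ particles. To \emph{topple} $y$ is to move one particle from $y$ according to the next unused instruction there.

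Start from $\eta$, and in each round topple every unstable site once. Let $\sigma_k(y)$ be the number of particles at $y$ after $k$ rounds, and let $u(y)$ be the total number of topplings of $y$. By mass transport, $\E\sigma_k(o)=\rho$ for every $k$.

We claim that $u$ is almost surely finite everywhere. If $u(y)=\infty$ and $z\in\supp p$, then $yz$ receives infinitely many particles, and so $u(yz)=\infty$. By Lemma~\ref{lem:closed}(a) and ergodicity, if the claim fails then $u\equiv\infty$ almost surely. Once $o$ has toppled, it always holds at least $\one_{\eta'}(o)$ particles. Fatou's lemma would then give $\rho\ge\rho'$, a contradiction.

Let $I(y)$ be the number of particles sent to $y$ by all these topplings. Each site is eventually stable, so
\begin{equation}\label{eq:stable}
\one_\eta+I-u\le\one_{\eta'}.
\end{equation}
Now consider any finite sequence of topplings of unstable sites, started from a subset of $\eta$. It topples each $y$ at most $u(y)$ times. Indeed, just before the first toppling that violated this bound, the site to be toppled would be stable by \eqref{eq:stable}. We set $W=u(o)$.

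Condition on $(\eta,\eta')$ and fix a finite set $F$. Starting from $A=\eta\cap F$, choose a particle that is not in $\eta'$. Apply long-range exclusion moves to it until it settles in $\eta'$, reading its steps from the stacks. Repeat until all particles lie in $\eta'$. Each chosen particle follows a random walk and stops upon reaching a site of $\eta'$ that is not occupied by another particle. So the procedure terminates almost surely by Lemma~\ref{lem:closed}(b).

Every step of the procedure topples an unstable site, since it is taken either from an occupied site outside $\eta'$ or from a site holding two particles. Hence at most $W$ steps are taken from $o$.

Let $A^k$ be the configuration after $k$ moves, and let $w_k$ be the number of steps taken from $o$ during these moves. For a continuous increasing function $h$ on $[0,\infty]^{\mathbb N}$, set $\Psi(B,w)=\E h(w+\bN^B)$. By Lemma~\ref{lem:headstart}, the sequence $\Psi(A^k,w_k)$ is a bounded submartingale. Its final value is at most $\Psi(\eta',W)$, by monotonicity. Thus
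\[
\E h(\bN^{\eta\cap F})\le\E h(W+\bN^{\eta'}).
\]
Letting $F\uparrow\Gamma$ completes the proof.
\end{proof}

We turn to the equilibrium states. For $A\subseteq\Gamma$ define
\begin{align*}
j(A)&=\sum_{x\in A}E_x\#\{0\le n<\tau(A,X):X_n=o\},\\
r_y(A)&=\sum_{x\in A}P_x\bigl(X_n=y\text{ for some }n\le\tau(A,X)\bigr).
\end{align*}
Thus $j(A)$ is the rate of steps from $o$. The quantity $r_y(A)$ bounds the rate of rings that can change the state of $y$ in any configuration contained in $A$.

Expanding over finite paths shows that both functions are increasing limits of increasing local functions. In particular, they are lower semicontinuous and are continuous along increasing sequences. For finite $A$ we have
\begin{equation}\label{eq:rate}
\E N^A_t(o)=\int_0^t\E j(A_s)\,ds,
\end{equation}
and monotone convergence extends this identity to all initial states.

Let $\xi\sim\nu_b$ with $0<b<1$, and let $X$ be an independent walk from $o$. Put $v_n=\Prob(X_1,\dots,X_n\in\xi)$. Then $v_0=1$, and $v_n\to0$ because the walk has infinite range. Using translation invariance as in Kac's return-time formula,
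\begin{align*}
\E\tau(\xi,X)
&=\sum_{n\ge0}\Prob\bigl(o\in\xi,\ X_1,\dots,X_n\in\xi\setminus\{o\}\bigr)\\
&=\frac{b}{1-b}\sum_{n\ge0}\Prob\bigl(X_0\notin\xi,\ X_1,\dots,X_n\in\xi\bigr)
=\frac{b}{1-b}\sum_{n\ge0}(v_n-v_{n+1})=\Lambda(b).
\end{align*}
Mass transport now gives
\begin{equation}\label{eq:means}
\E j(\xi)=\Lambda(b)\qquad\text{and}\qquad \E r_y(\xi)\le b+\Lambda(b)<\infty.
\end{equation}

The invariance of $\nu_b$ on $\Z^d$ is due to Liggett \cite{Liggett80}. The next two lemmas prove it on a general group and also provide the differential identities that we need.

\begin{lemma}\label{lem:dom}
If $\xi\sim\nu_b$ with $0<b<1$, then $\xi_t\preceq\nu_b$ for all $t$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda(b)$ and let $F$ be finite. Consider the following chain on subsets of $F$. Rings act as usual, except that a particle is deleted when its walk leaves $F$. In addition, for each $y\notin F$ and $x\in F$, a new particle enters at $x$ at rate $\lambda p(y,x)$. It walks until it is at a vacant site of $F$, where it settles, or until it leaves $F$. The total entrance rate is $\lambda c$, where
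\[
c=|F|-\sum_{x,y\in F}p(x,y).
\]

A transition is specified by the set $B$ of particles that stay put, together with a path $\gamma=(x_0,\dots,x_n)$. Here $n\ge1$, the path meets $F$, its interior sites lie in $B$, and its endpoints do not. The transition leads from $(B\cup\{x_0\})\cap F$ to $(B\cup\{x_n\})\cap F$. Writing $p(\gamma)=\prod_ip(x_{i-1},x_i)$, its rate is $p(\gamma)$ if $x_0\in F$ and $\lambda p(\gamma)$ otherwise.

Give each state $A$ the weight $\lambda^{|A|}$. In both cases, the flow along the transition is $\lambda^{|B|+1}p(\gamma)$. Reversing paths shows that the total flow into $A$ equals the total flow out of $A$ for the chain built from the reversed kernel. For either kernel, the flow out of $A$ is $\lambda^{|A|}(|A|+\lambda c)$. The weights are therefore stationary, and after normalization they are the restriction of $\nu_b$ to $F$.

Fix a finite set $F_0\subseteq F$. By the argument for \eqref{eq:mono}, the chain started from $\xi\cap F$ contains the chain without entrances started from $\xi\cap F_0$. The latter agrees with the long-range exclusion process up to time $t$ with probability tending to one as $F\uparrow\Gamma$. Hence $(\xi\cap F_0)_t\preceq\nu_b$. Now let $F_0\uparrow\Gamma$.
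\end{proof}

For a local function $f$ of two configurations, write
\[
Lf(A,A')=\sum_xE_x\bigl[f(T_XA,T_XA')-f(A,A')\bigr].
\]
Also let
\[
\Delta(A,A')=E_o\sum_y\bigl(\one_{T_XA\cap T_XA'}(y)-\one_{A\cap A'}(y)\bigr)
\]
be the expected gain in overlap caused by a ring at $o$. When the moves are finite, the sum inside the expectation is nonnegative. This is because $T_XA\cap T_XA'$ contains $T_X(A\cap A')$, which is obtained from $A\cap A'$ by moving at most one particle. The sum is zero if $A=A'$.

\begin{lemma}\label{lem:dynkin}
Let $(\zeta,\zeta',\xi)$ be jointly invariant, with $\zeta,\zeta'\subseteq\xi$ and $\xi\sim\nu_b$ for some $0<b<1$. For every local $f$,
\begin{equation}\label{eq:dynkin}
\E f(\zeta_t,\zeta'_t)=\E f(\zeta,\zeta')+\int_0^t\E Lf(\zeta_s,\zeta'_s)\,ds.
\end{equation}
Moreover,
\begin{equation}\label{eq:overlap}
\Prob(o\in\zeta_t\cap\zeta'_t)=\Prob(o\in\zeta\cap\zeta')+\int_0^t\E\Delta(\zeta_s,\zeta'_s)\,ds.
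\end{equation}
In particular, the density of $\zeta_t$ is constant in time, and $\xi_t\sim\nu_b$ for all $t$.
\end{lemma}

\begin{proof}
For the processes started from $\zeta\cap F$ and $\zeta'\cap F$ with $F$ finite, \eqref{eq:dynkin} is Dynkin's formula. We let $F\uparrow\Gamma$.

By Lemma~\ref{lem:dom}, an independent walk $X$ has $\tau(\xi_s,X)<\infty$ almost surely. For each such path, the term $f(T_XA,T_XA')-f(A,A')$ depends on finitely many sites as $A$ and $A'$ range over subsets of $\xi_s$. It therefore converges as $F\uparrow\Gamma$. It vanishes unless $X_0\in\xi_s$ and the path meets the set $K$ of sites on which $f$ depends by time $\tau(\xi_s,X)$. The total rate of such rings is at most $\sum_{y\in K}r_y(\xi_s)$, whose mean is bounded uniformly in $s$ by Lemma~\ref{lem:dom} and \eqref{eq:means}. Dominated convergence proves \eqref{eq:dynkin}.

Taking $f(A,A')=\one_{A\cap A'}(o)$ and applying mass transport gives \eqref{eq:overlap}. The case $\zeta'=\zeta$ shows that density is conserved. Finally, $\xi_t$ is dominated by $\nu_b$ and has density $b$, so it has law $\nu_b$.
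\end{proof}

Next we show that discrepancies of opposite types separate from each other. This step follows the coupling method of Liggett \cite{Liggett76}, which was applied to the long-range process in \cite{Guiol,AG}. Call a family of events $(H_t)_{t\ge0}$ \emph{negligible} if $T^{-1}\int_0^T\Prob(H_t)\,dt\to0$ as $T\to\infty$.

\begin{lemma}\label{lem:separate}
In the setting of Lemma~\ref{lem:dynkin}, let $D^+_t=\zeta_t\setminus\zeta'_t$ and $D^-_t=\zeta'_t\setminus\zeta_t$. For every $x\in\Gamma$ and $y\in x\Sigma$, the events $\{x\in D^-_t,\ y\in D^+_t\}$ are negligible.
\end{lemma}

\begin{proof}
We use induction on the length $n$ of a shortest path $x=x_0,\dots,x_n=y$ with $\prod_ip(x_{i-1},x_i)=c>0$. Such a path is self-avoiding. The case $n=0$ is trivial, and by invariance we may assume that $x=o$.

Suppose that $x_0\in D_t^-$ and $x_n\in D_t^+$. If an interior site of the path lies in $D_t^+\cup D_t^-$, then some shorter subpath also runs from $D^-_t$ to $D^+_t$. This is negligible by induction. It remains to treat, for $1\le i\le n$, the event $H^i_t$ that
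\begin{itemize}
\item $x_0\in D^-_t$ and $x_n\in D^+_t$;
\item $x_1,\dots,x_{i-1}\in\zeta_t\cap\zeta'_t$;
\item if $i<n$, then $x_i\notin\zeta_t\cup\zeta'_t$.
\end{itemize}
On this event, a ring at $x_0$ whose walk begins with $x_0,\dots,x_i$ moves the particle of $\zeta'_t$ from $x_0$ to $x_i$ and leaves $\zeta_t$ unchanged. Such rings occur at rate at least $c$.

If $i=n$, the ring increases the overlap by one. Thus \eqref{eq:overlap} gives $c\int_0^\infty\Prob(H^n_t)\,dt\le1$.

If $i<n$, let $f(A,A')=\one\{x_i\in A'\setminus A,\ x_n\in A\setminus A'\}$ and write $f_t=f(\zeta_t,\zeta_t')$. The ring changes $f_t$ from $0$ to $1$. Setting $Z_t=r_{x_i}(\xi_t)+r_{x_n}(\xi_t)$, we obtain
\[
Lf(\zeta_t,\zeta'_t)\ge c\,\one_{H^i_t}-f_tZ_t.
\]
Since $\xi_t\sim\nu_b$, the law of $Z_t$ does not depend on $t$, and it is integrable by \eqref{eq:means}. Hence \eqref{eq:dynkin} gives, for every $M>0$,
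\[
\frac cT\int_0^T\Prob(H^i_t)\,dt\le\frac1T+\frac MT\int_0^T\E f_t\,dt+\E(Z_0-M)^+ .
\]
The events $\{f_t=1\}$ are negligible by induction. Letting $T\to\infty$ and then $M\to\infty$ shows that $(H^i_t)$ is negligible.
\end{proof}

From now on, $\eta$ is ergodic with density $\rho$. Let $(U_x)_{x\in\Gamma}$ be i.i.d.\ uniform variables on $(0,1)$, independent of $\eta$, and set $\xi^a=\{x:U_x<a\}$. The sets $\xi^a\sim\nu_a$ increase with $a$ and are jointly ergodic with $\eta$. We first prove convergence for a thinned version of $\eta$, whose rates are controlled by an equilibrium process.

\begin{proposition}\label{prop:thinned}
Let $b\in(0,1)$ be rational. Let $\zeta=\eta\cap\xi^b$, which has density $\theta=b\rho$. For every rational $a\in(0,\theta)$,
\[
\lim_{t\to\infty}\Prob\bigl(o\in\xi^a_t\setminus\zeta_t\bigr)=0.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:fluxbound}
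\limsup_{n\to\infty}\frac1n\E N^\zeta_n(o)\le\Lambda(\theta).
\end{equation}
Fix $a'\in(\theta,1)$ and $M>0$. By \eqref{eq:rate}, \eqref{eq:means} and stationarity, $\E N_n^{\xi^{a'}}(o)=n\Lambda(a')$. Proposition~\ref{prop:compare} therefore gives
\[
\E\min\bigl(N^\zeta_n(o)/n,\,M\bigr)\le\E\min(W/n,\,M)+\Lambda(a').
\]
Also $N^\zeta_n(o)\le N^{\xi^b}_n(o)$, and the latter is a sum of $n$ variables each distributed as the integrable variable $N^{\xi^b}_1(o)$. By convexity,
\[
\E\bigl(N^\zeta_n(o)/n-M\bigr)^+\le\E\bigl(N^{\xi^b}_1(o)-M\bigr)^+.
\]
Add these two bounds, and let $n\to\infty$, then $M\to\infty$, then $a'\downarrow\theta$. This proves \eqref{eq:fluxbound}.

Let $Q=\mathbb Q\cap(0,b]$. Observe the family $(\zeta_t,(\xi^a_t)_{a\in Q})$ at an independent time that is uniform on $[0,n]$. By compactness, along a subsequence of $n\to\infty$ it converges in law to an invariant family $(\hat\zeta,(\hat\xi^a)_{a\in Q})$. By Lemma~\ref{lem:dynkin}, we have $\hat\xi^a\sim\nu_a$, and $\hat\zeta\subseteq\hat\xi^b$ has density $\theta$. By \eqref{eq:rate}, \eqref{eq:fluxbound} and the lower semicontinuity of $j$,
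\begin{equation}\label{eq:limitflux}
\E j(\hat\zeta)\le\Lambda(\theta).
\end{equation}

Fix $a\in Q$, and put $D^+=\hat\zeta\setminus\hat\xi^a$ and $D^-=\hat\xi^a\setminus\hat\zeta$. The set
\[
U=\{x:x\Sigma\cap D^+=\emptyset\}
\]
satisfies the hypothesis of Lemma~\ref{lem:closed}(a). It almost surely contains $D^-$, by Lemma~\ref{lem:separate}. So if $D^-$ is nonempty, then $U=\Gamma$ and $D^+$ is empty. That is,
\begin{equation}\label{eq:ordered}
\hat\xi^a\subseteq\hat\zeta\quad\text{or}\quad\hat\zeta\subseteq\hat\xi^a\qquad\text{almost surely.}
\end{equation}

Let $\mathcal I$ be the $\sigma$-field of translation-invariant events of the limiting family, and let $R=\Prob(o\in\hat\zeta\mid\mathcal I)$. Each $\hat\xi^a$ is independent of $\mathcal I$. Indeed, its law conditioned on an invariant event of positive probability is invariant and absolutely continuous with respect to the ergodic measure $\nu_a$, and hence equals $\nu_a$.

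It follows that $R\le a$ on the invariant event $\{\hat\zeta\subseteq\hat\xi^a\}$. In particular $R\le b$. On $\{R>a\}$, we therefore have $\hat\xi^a\subseteq\hat\zeta$ by \eqref{eq:ordered}, and so $\E[j(\hat\zeta)\mid\mathcal I]\ge\Lambda(a)$ by \eqref{eq:means}. Taking the supremum over rational $a<R$ and using \eqref{eq:limitflux}, we get
\[
\E\Lambda(R)\le\E j(\hat\zeta)\le\Lambda(\theta)=\Lambda(\E R).
\]
Since $\Lambda$ is strictly convex, $R=\theta$ almost surely.

Thus $\hat\xi^a\subseteq\hat\zeta$ almost surely for every $a\in Q$ with $a<\theta$. For such $a$, the time averages of
\[
\Prob(o\in\xi^a_t\setminus\zeta_t)=a-\Prob(o\in\xi^a_t\cap\zeta_t)
\]
tend to zero along our subsequence. This quantity is nonincreasing in $t$ by \eqref{eq:overlap}, so it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\rho=0$ is trivial, so assume $\rho>0$, and take $\xi=\xi^\rho$. We have $\xi^a_t\uparrow\xi_t$ as $a\uparrow\rho$, so $\xi_t\sim\nu_\rho$ by Lemma~\ref{lem:dynkin}. Similarly, $(\eta\cap\xi^b)_t\uparrow\eta_t$ as $b\uparrow1$, and the set $(\eta\cap\xi^b)_t$ has density $b\rho$ by the same lemma. Hence $\eta_t$ has density $\rho$ for every $t$.

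Given a rational $a\in(0,\rho)$, choose a rational $b<1$ with $a<b\rho$. Since $\eta_t\supseteq(\eta\cap\xi^b)_t$, Proposition~\ref{prop:thinned} gives $\Prob(o\in\xi^a_t\setminus\eta_t)\to0$. Therefore
\[
\limsup_{t\to\infty}\Prob(o\in\xi_t\setminus\eta_t)\le\rho-a.
\]
Let $a\uparrow\rho$. Because $\eta_t$ and $\xi_t$ have the same density, we have $\Prob(o\in\eta_t\setminus\xi_t)=\Prob(o\in\xi_t\setminus\eta_t)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
By invariance we may take $x=o$, and again we may assume $\rho>0$.

First consider the stationary process $\xi^a_t$ with $0<a<1$. Theorem~\ref{thm:main}, applied to the initial law $\nu_a$, shows that $\E[f(\xi^a_t)\mid\xi^a]\to\int f\,d\nu_a$ in $L^1$ for local $f$. By approximation, this holds for all integrable $f$. So the stationary Markov chain whose $n$th state consists of $\xi^a_n$ and the rings in $(n,n+1]$ is ergodic. Birkhoff's theorem, together with \eqref{eq:rate} and \eqref{eq:means}, gives both conclusions for $\xi^a$.

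Now apply Proposition~\ref{prop:compare} to $(\eta,\xi^a)$ with $a>\rho$, and to $(\xi^a,\eta)$ with $a<\rho$. Letting $a\to\rho$ gives $N^\eta_n(o)/n\to\Lambda(\rho)$ almost surely. Since the odometer increases with time, this proves the first assertion.

For the second assertion, let $\xi=\xi^\rho$. By invariance and the stationary case, it suffices to show that the fraction of time in $[0,t]$ during which $o\in\eta_s\mathbin{\triangle}\xi_s$ tends to zero almost surely.

Fix $T$, and let $(\zeta_s)_{s\ge T}$ be the process started at time $T$ from $\eta_T\cap\xi_T$. Then $\zeta_s\subseteq\eta_s\cap\xi_s$ for $s\ge T$. The set $\zeta_T$ is ergodic, with density $\rho-\delta_T$, where $\delta_T\to0$ by Theorem~\ref{thm:main}. By the first assertion, the odometer of this process grows at rate $\Lambda(\rho-\delta_T)$.

By \eqref{eq:mono}, every ring adds at least as much to the odometer of the $\eta$-process as to that of the $\zeta$-process. A ring at $o$ that finds $o$ occupied in the former and vacant in the latter adds at least one more step from $o$. These statements are immediate for finite approximations of the two processes. The resulting inequality for the odometers passes to the limit, because the odometers are finite and $o$ rings finitely often in a bounded time interval. Hence the number of such rings in $(T,t]$ is almost surely at most
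\[
\bigl(\Lambda(\rho)-\Lambda(\rho-\delta_T)+o(1)\bigr)\,t .
\]
This count has compensator $\int_T^t\one\{o\in\eta_s\setminus\zeta_s\}\,ds$, and by the martingale strong law the two differ by $o(t)$. The same argument applies with $\xi$ in place of $\eta$. Therefore, almost surely,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\one\{o\in\eta_s\mathbin{\triangle}\xi_s\}\,ds\le2\bigl(\Lambda(\rho)-\Lambda(\rho-\delta_T)\bigr).
\]
Letting $T\to\infty$ along the integers finishes the proof.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AG}
E.~D. Andjel and H.~Guiol, \emph{Long-range exclusion processes, generator and invariant measures}, Ann. Probab. \textbf{33} (2005), 2314--2354.

\bibitem{BM}
C.~Bahadoran and T.~S. Mountford, \emph{Convergence and local equilibrium for the one-dimensional nonzero mean exclusion process}, Probab. Theory Related Fields \textbf{136} (2006), 341--362.

\bibitem{DF}
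P.~Diaconis and W.~Fulton, \emph{A growth model, a game, an algebra, Lagrange inversion, and characteristic classes}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{49} (1991), 95--119.

\bibitem{Guiol}
H.~Guiol, \emph{Un r\'esultat pour le processus d'exclusion \`a longue port\'ee}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 387--405.

\bibitem{Liggett76}
T.~M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976), 339--356.

\bibitem{Liggett80}
T.~M. Liggett, \emph{Long range exclusion processes}, Ann. Probab. \textbf{8} (1980), 861--889.

\bibitem{Liggett85}
T.~M. Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{Mountford}
T.~S. Mountford, \emph{An extension of a result of Andjel}, Ann. Appl. Probab. \textbf{11} (2001), 405--418.

\bibitem{RSZ}
L.~T. Rolla, V.~Sidoravicius and O.~Zindy, \emph{Universality and sharpness in activated random walks}, Ann. Henri Poincar\'e \textbf{20} (2019), 1823--1835.

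\bibitem{Spitzer}
F.~Spitzer, \emph{Interaction of Markov processes}, Adv. Math. \textbf{5} (1970), 246--290.

\end{thebibliography}

\end{document}
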